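\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\cE}{\mathcal{E}}
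\newcommand{\cO}{\mathcal{O}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\XFF}{X_{\mathrm{FF}}}
\newcommand{\Dc}{D_{\mathrm{cris}}}

\title{On Siegel domains in Newton strata\\ of $p$-adic period spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which Newton strata in a Schubert variety of the $\BdR^+$-Grassmannian are covered by the $J_b(F)$-translates of a quasi-compact open subset. We do the same for the union of the strata indexed by any locally closed subset of $B(G)$. The group $G$, the element $b$ and the cocharacter $\mu$ are arbitrary. For basic $b$, a stratum has this property if and only if it is maximal among the strata with the same type of Hodge--Newton decomposition. This extends the theorem of Mieda and Shram on the admissible locus, which was conjectured by Chen--Fargues--Shen.
\end{abstract}

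\section{Introduction}\label{sec:intro}
Classical reduction theory covers a symmetric space by the translates of one manageable subset under an arithmetic group. Chen--Fargues--Shen \cite[\S 7]{CFS} asked when a $p$-adic period domain can be covered in this way by a quasi-compact subset. The period domain is the open stratum of a Newton stratification, and the purpose of this paper is to answer the question for all the strata.

Let $G$ be a connected reductive group over a $p$-adic field $F$, let $b\in G(\breve F)$, and let $\mu$ be a conjugacy class of cocharacters of $G_{\Fb}$. A point $x$ of the Schubert variety $\Gr_{G,\le\mu}$ in the $\BdR^+$-Grassmannian defines a modification $\cE_{b,x}$ of the $G$-bundle $\cE_b$ on the Fargues--Fontaine curve, hence an element of $B(G)$. For $S\subset B(G)$, let $\Gr(G,b,\mu)^S$ be the locus where this element lies in $S$. We take $S$ to be locally closed, which means that $\beta\le\beta'\le\beta''$ and $\beta,\beta''\in S$ imply $\beta'\in S$. When $S$ is a singleton we get a Newton stratum. The Frobenius-centralizer $J_b(F)$ acts on $\Gr(G,b,\mu)^S$, and a \emph{Siegel domain} is a quasi-compact open subset whose $J_b(F)$-translates cover $\Gr(G,b,\mu)^S$.

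If $\mu$ is minuscule, then $\Gr_{G,\le\mu}$ is a flag variety and $\Gr(G,b,\mu)^{\{1\}}$ is the admissible locus $\mathcal{F}(G,b,\mu)^a$. It is contained in the weakly admissible locus $\mathcal{F}(G,b,\mu)^{\mathit{wa}}$ of Rapoport--Zink \cite{RZ}. In this case the answer is known.

\begin{thm}[Mieda \cite{Mi}, Shram \cite{Sh}]\label{thm:known}
Let $\mu$ be minuscule and $[b]\in B(G,\mu)$. Then $\mathcal{F}(G,b,\mu)^a$ has a Siegel domain exactly when it is equal to $\mathcal{F}(G,b,\mu)^{\mathit{wa}}$.
\end{thm}

Mieda treats basic $b$, which is the case of \cite[Conjecture 7.2]{CFS}. Shram allows any $b$, and also proves that $\mathcal{F}(G,b,\mu)^{\mathit{wa}}$ always has a Siegel domain; according to \cite{Mi}, the latter result was obtained by Sugeno as well. Both proofs of Theorem \ref{thm:known} use the density of classical points and geometric invariant theory on the flag variety. A general Newton stratum has no classical points, and a general Schubert variety is not a rigid space.

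To state our results, let $H$ be a connected reductive group over $F$ and $\lambda$ a dominant cocharacter. Let $B_\lambda(H)\subset B(H)$ be the finite set of classes of modifications of type $\lambda$ of the trivial bundle. For $\gamma\in B_\lambda(H)$ with Harder--Narasimhan vector $\nu(\gamma)$, write
\[
 \lambda^\diamond-\nu(\gamma)=\sum_\alpha n_\alpha\alpha^\vee,\qquad I_\lambda(\gamma)=\{\alpha\mid n_\alpha>0\}.
\]
Here $\lambda^\diamond$ is the Galois average of $\lambda$ and $\alpha$ runs through the absolute simple roots. We call $I_\lambda(\gamma)$ the \emph{support} of $\gamma$. For $\GL_n$ it records where the Newton polygon does not touch the Hodge polygon, that is, the type of the Hodge--Newton decomposition. For $\gamma,\gamma'\in B_\lambda(H)$ we write
\[
 \gamma\preceq_\lambda\gamma'\quad\text{if}\quad \gamma\le\gamma'\ \text{ and }\ I_\lambda(\gamma)=I_\lambda(\gamma').
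\]
When $b$ is basic, twisting by $\cE_b$ identifies $B(G)$ with $B(J_b)$, and the non-empty strata are indexed by $B_\mu(J_b)$.

\begin{thm}\label{thm:basic}
Let $b$ be basic, $\mu$ arbitrary, and $S\subset B_\mu(J_b)$ locally closed. Then $\Gr(G,b,\mu)^S$ has a Siegel domain if and only if $\gamma\in S$ and $\gamma\preceq_\mu\gamma'$ imply $\gamma'\in S$. In particular, the stratum of $\gamma$ has a Siegel domain if and only if $\gamma$ is maximal among the elements with the same support.
\end{thm}

For example, for $G=\GL_{c+d}$ and $b=1$, exactly $cd+1$ Newton strata of the Grassmannian of $d$-planes have a Siegel domain (Example \ref{exa:GL}).

For general $b$, the group $J_b$ is a Levi factor of the Harder--Narasimhan parabolic of $\cE_b$. Hence a class $\gamma\in B(J_b)$ induces a class $\iota(\gamma)\in B(G)$. Let $E_b(\gamma)\subset B(G)$ be the set of all extensions of $\gamma$ along this parabolic (Definition \ref{defn:ext}); the split extension is $\iota(\gamma)$. Our main theorem is the following.

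\begin{thm}\label{thm:main}
Let $(G,b,\mu)$ be arbitrary and $S\subset B(G)$ locally closed. Let $\Sigma(\mu)$ be the finite set of conjugacy classes of cocharacters of $(J_b)_{\Fb}$ whose class in $G$ is $\le\mu$. The following are equivalent:
\begin{enumerate}
 \item $\Gr(G,b,\mu)^S$ has a Siegel domain.
 \item For every $\lambda\in\Sigma(\mu)$ and all $\gamma\preceq_\lambda\gamma'$ in $B_\lambda(J_b)$, if $E_b(\gamma)$ meets $S$, then $\iota(\gamma')\in S$.
\end{enumerate}
\end{thm}

The sets $E_b(\gamma)$ are computed by a finite recursion (Proposition \ref{prop:recursion}), so (ii) is a combinatorial condition. For non-minuscule $\mu$ we work with the Schubert variety, and make no claim about the intersections of the strata with its open cell.

We explain the proof, beginning with (i) $\Rightarrow$ (ii). Since $F$ is locally compact, the elements of $J_b(F)$ act equicontinuously on a subvariety of a flag variety near any point which is Zariski generic in it. This persists for $\BdR^+$-valued points. Consequently, if a locally closed subset has a Siegel domain and accumulates at such a point along the subvariety, then it contains the point. We produce the necessary generic points from crystalline representations with large image, following Chen \cite{Ch} and Gleason--Lim--Xu \cite{GLX}, and from generic unipotent automorphisms of $\cE_b$.

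For (ii) $\Rightarrow$ (i), the main point is that, for $b=1$, the locus of any fixed support has a Siegel domain. Shram treats the weakly admissible locus by optimizing a norm along each orbit, in the manner of Kempf--Ness. On our larger locus the corresponding function is unbounded. We subtract a penalty term, as in Ekeland's variational principle, and show that the result is bounded. The norm comes from a Demazure resolution, and the estimates on weight vectors are replaced by a dynamical argument. The passage to non-basic $b$ is a contraction argument like the one in \cite[\S 4.5]{Mi}.

The paper is organized as follows. Section \ref{sec:newton} collects facts on Newton strata and the Hodge--Newton decomposition. Section \ref{sec:generic} proves (i) $\Rightarrow$ (ii), and Section \ref{sec:existence} proves the converse together with Theorem \ref{thm:basic}. Section \ref{sec:examples} contains the recursion for $E_b(\gamma)$ and some examples.

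\medbreak
\noindent{\bfseries Notation}\quad
Let $\C_p$ be the completion of $\Fb$, let $\breve F\subset \C_p$ be the completed maximal unramified extension of $F$, and put $\Gamma=\Gal(\Fb/F)$. All diamonds live over $\C_p$, and $|p|=p^{-1}$. The letter $C$ denotes a complete algebraically closed extension of $\C_p$, which we enlarge when necessary. Let $\XFF$ be the schematic Fargues--Fontaine curve of $C^\flat$ over $F$. It has a point $\infty$ with residue field $C$, completed local ring $\BdR^+$ and complement $\Spec B_e$. We fix a generator $\xi$ of the kernel of Fontaine's map $W_{\cO_F}(\cO_{\C_p}^\flat)\to\cO_{\C_p}$.

For a cocharacter $\omega$ of a reductive group, $P(\omega)=U(\omega)\rtimes L(\omega)$ is the parabolic subgroup with non-negative $\omega$-weights. A field-valued point of an irreducible variety over $k$ is \emph{generic over $k$} if it lies over the generic point. We put $\Nb=\mathbb{N}\cup\{\infty\}$, a profinite set.

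\section{Newton strata}\label{sec:newton}
We identify $B(G)$ with the set of isomorphism classes of $G$-bundles on $\XFF$ by $[b]\mapsto\cE_b$ \cite{Fa}. The Harder--Narasimhan vector $\nu([b])$ is the dominant conjugate of $-\nu_b$, where $\nu_b$ is the Newton cocharacter. We have $\beta\le\beta'$ if the Kottwitz invariants agree and $\nu(\beta')-\nu(\beta)$ is a non-negative combination of positive coroots. The closure of $\beta$ in $|\Bun_G|=B(G)$ is $\{\beta'\mid\beta'\ge\beta\}$ \cite[Theorem 1.1]{Vi}.

The cell $\Gr_{G,\mu}$ is the $G(\BdR^+)$-orbit of $\mu(\xi)^{-1}$. Any point of it with values in a perfectoid space has the form $g\mu(\xi)^{-1}$ v-locally \cite[Proposition VI.2.4]{FS}. The reduction of $gP(\mu)$ modulo $\xi$ depends only on the point; this is the Bia\l ynicki-Birula map. The Schubert variety $\Gr_{G,\le\mu}$ is a spatial diamond, closed in $\Gr_G$, and an embedding of reductive groups induces a closed embedding of Grassmannians \cite[Lecture 19]{SW}. We use the following two facts on modifications of the trivial bundle under a connected reductive group $H$.
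\begin{itemize}
 \item[(A)] The classes of $\cE_{1,x}$ for $x\in\Gr_{H,\lambda}$ form the Kottwitz set $B_\lambda(H):=B(H,\lambda^{-1})$; see \cite[\S 3.5]{CS} and \cite[\S 3.1]{Vi}. The same then holds for $\Gr_{H,\le\lambda}$. An element $\gamma\in B_\lambda(H)$ is determined by $\nu(\gamma)$, and $\nu(\gamma)\le\lambda^\diamond$.
 \item[(B)] If $\gamma\le\gamma'$ in $B_\lambda(H)$, then the stratum of $\gamma'$ in $\Gr_{H,\lambda}$ lies in the closure of that of $\gamma$. Indeed, $\Gr_{H,\lambda}\to\Bun_H$ is open by \cite[Theorem IV.1.19]{FS}.
\end{itemize}

Replace $(G,\mu)$ by $(\operatorname{Res}_{F/\Q_p}G,(\mu,0,\dots,0))$. This changes none of $\Gr_{G,\le\mu}$, $B(G)$, $J_b(F)$ and the Newton strata. The vectors $\nu(\gamma)$ and $\lambda^\diamond$ are replaced by $[F:\Q_p]^{-1}$ times their diagonal images, so the conditions in our theorems do not change either. \emph{We therefore assume $F=\Q_p$ until the end of Section \ref{sec:existence}.}

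\subsection{Cocompactness and contraction}
For a spatial diamond $Y$, let $Y^B$ be its Berkovich space \cite[\S 13]{Sc}. It is a compact Hausdorff quotient of $|Y|$ whose points are represented by $C$-points. For $Y=\Spa(R,R^+)$ it is the Berkovich spectrum $\mathcal{M}(R)$, and $(\underline{\Pi}\times Y)^B=\Pi\times Y^B$ for a profinite set $\Pi$.

Put $X=(\Gr_{G,\le\mu})^B$. The group $J_b(F)$ acts continuously on $X$. Since the class of $\cE_{b,x}$ depends only on the image of $x$ in $X$, the locus $\Gr(G,b,\mu)^S$ is the inverse image of a subset $X^S\subset X$. If $S$ is open, closed or locally closed, so is $X^S$. We call an invariant subset of $X$ \emph{cocompact} if it is the union of the translates of a compact subset.

\begin{lem}\label{lem:cocompact}
For locally closed $S$, the space $\Gr(G,b,\mu)^S$ has a Siegel domain if and only if $X^S$ is cocompact.
\end{lem}

\begin{proof}
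A Siegel domain has compact image in $X^S$. Conversely, the inverse image of a compact subset of $X^S$ is closed in $|\Gr_{G,\le\mu}|$, hence quasi-compact. It is contained in a quasi-compact open subset of $\Gr(G,b,\mu)^S$, because a locally closed subset of a spectral space has a basis of quasi-compact open subsets.
\end{proof}

Let $\omega$ be a cocharacter of $G_{\Fb}$. By the Iwasawa decomposition, any $x\in\Gr_G(C)$ can be written as $uy$ with $u\in U(\omega)(\BdR)$ and a unique $y\in\Gr_{L(\omega)}(C)$. We put $\pr_\omega(x)=y$.

\begin{lem}\label{lem:contraction}
There is a morphism $\underline{\Nb}\times\Spa C\to\Gr_G$ sending $n$ to $\omega(p)^nx$ and $\infty$ to $\pr_\omega(x)$. In particular, if $x\in X$, then $\pr_\omega(x)\in X$ and $\omega(p)^nx\to\pr_\omega(x)$.
\end{lem}

\begin{proof}
The map $t\mapsto\omega(t)u\omega(t)^{-1}$ extends to $\mathbb{A}^1$ with value $1$ at $0$. Evaluate it at $t=(p^n)_n\in C^0(\Nb,\Z_p)\subset\BdR^+(C^0(\Nb,C))$, apply the result to $y$, and note that $\omega(p)$ fixes $y$.
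\end{proof}

\subsection{Extensions}
We may assume that $b$ is decent \cite[Definition 1.8]{RZ}. Over a finite unramified extension of $F$, the group $J_b$ is then identified with the centralizer of $\nu_b$ in $G$. Let $\omega_b$ be a positive multiple of $-\nu_b$ which is a cocharacter. It is central in $J_b$ and defined over $F$. Put $U_b=U(\omega_b)$ and $\pr=\pr_{\omega_b}$.

Let $\mathcal{G}_b$ be the automorphism group scheme of $\cE_b$ over $\XFF$. Twisting identifies $\mathcal{G}_b$-torsors with $G$-bundles. The slope grading defines a parabolic subgroup $\mathcal{P}_b=\mathcal{U}_b\rtimes (J_b)_{\XFF}$ of $\mathcal{G}_b$, and $\mathcal{U}_b$ is a successive extension of vector bundles with positive slopes \cite[\S III.5]{FS}. Over $\BdR^+$ the groups $\mathcal{G}_b$ and $\mathcal{U}_b$ become $G$ and $U_b$.

If $x$ is the coset of $g\in G(\BdR)$, then $\cE_{b,x}$ corresponds to the $\mathcal{G}_b$-torsor obtained by gluing the trivial torsors over $B_e$ and $\BdR^+$ along $g$. Thus the class of $\cE_{b,x}$ depends only on the $\mathcal{G}_b(B_e)$-orbit of $x$.

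\begin{defn}\label{defn:ext}
For $\gamma\in B(J_b)$, let $\iota(\gamma)\in B(G)$ be the class induced along $(J_b)_{\XFF}\to\mathcal{G}_b$. Let $E_b(\gamma)\subset B(G)$ be the set of classes induced, for some $C$, from a $\mathcal{P}_b$-torsor whose quotient by $\mathcal{U}_b$ has class $\gamma$.
\end{defn}

The next lemma is a form of \cite[Proposition 4.6]{CT}.

\begin{lem}\label{lem:ext}
Let $y\in\Gr_{J_b}(C)$, and let $\gamma\in B(J_b)$ be the class of $\cE_{1,y}$.
\begin{enumerate}
 \item The class of $\cE_{b,y}$ is $\iota(\gamma)$. If $\pr(x)=y$, the class of $\cE_{b,x}$ lies in $E_b(\gamma)$.
 \item Let $\beta\in E_b(\gamma)$. After enlarging $C$, there is $v\in U_b(\BdR^+)$ such that $\cE_{b,vy}$ has class $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the gluing description. For (ii), take a $\mathcal{P}_b$-torsor inducing $\beta$ and identify its quotient with $\cE_{1,y}$. Torsors under $\mathcal{U}_b$ on affine schemes are trivial, so trivializations of $\cE_{1,y}$ over $B_e$ and $\BdR^+$ lift to this torsor. Hence $\beta$ is the class of $\cE_{b,uy}$ for some $u\in U_b(\BdR)$. Since $H^1(\XFF,\mathcal{U}_b)$ is trivial, $u=ev$ with $e\in\mathcal{U}_b(B_e)$ and $v\in U_b(\BdR^+)$.
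\end{proof}

\subsection{The Hodge--Newton decomposition}\label{subsec:HN}
In this subsection $H$ is a connected reductive group over $F$ and $b=1$. The results are variants of known ones (see \cite{Ko}, \cite[\S 6]{CFS} and \cite{Vi}); we prove them in the form that we need.

Fix a maximal split torus $A$, a minimal $F$-parabolic containing $A$, a maximal torus $T\supset A$, and a Borel subgroup over $\Fb$ lying between $T$ and the minimal parabolic. Let $\Delta$ be the set of simple roots, with its usual action of $\Gamma$. Let $\mu\in X_*(T)$ be dominant. For a standard Levi subgroup $L$ put $X_L=(\Gr_{L,\le\mu})^B$, a closed subset of $X_H$. For $x\in X_H$, let $I(x)$ be the support of the class of $\cE_{1,x}$ with respect to $\mu$.

Fix a faithful representation $V=F^n$ of $H$, and let $(\ ,\ )$ be its trace form on $X_*(T)$. This form is integral, positive definite, and invariant under $\Gamma$ and the Weyl group. A point $x$ is determined by its lattice $\Xi_x\subset V\otimes\BdR$. Let $\deg$ denote the index relative to the standard lattice, counted positively for larger lattices. For a cocharacter $\omega$ with weight spaces $V_j$, the lattice of $\pr_\omega(x)$ is the graded lattice $\bigoplus_j\gr^j\Xi_x$ for the filtration $V_{\ge j}$. Put
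\[
 d(x,\omega)=\sum_j j\deg\gr^j\Xi_x\in\Z.
\]

\begin{lem}\label{lem:extremal}
Let $\omega\in X_*(A)$ be dominant and $x\in X_H$. Then $d(x,\omega)\le(\omega,\mu)$, with equality if and only if $x\in X_{L(\omega)}$.
\end{lem}

\begin{proof}
Put $L=L(\omega)$. Let $\lambda,\lambda'\in X_*(T)$ be $L$-dominant with $\pr_\omega(x)\in\Gr_{L,\lambda}$ and $\pr_{-\omega}(x)\in\Gr_{L,\lambda'}$. By Lemma \ref{lem:contraction}, both $\mu-\lambda$ and $\mu-\lambda'$ are sums of simple coroots. Hence $d(x,\omega)=(\omega,\lambda)\le(\omega,\mu)$, with equality if and only if $\pr_\omega(x)\in X_L$. Likewise $(\omega,\lambda')\le(\omega,\mu)$. Summation by parts gives
\[
 (\omega,\lambda')-(\omega,\lambda)=\sum_j\operatorname{length}\frac{\Xi_x}{(\Xi_x\cap V_{\ge j,\BdR})\oplus(\Xi_x\cap V_{<j,\BdR})}.
\]
If $(\omega,\lambda)=(\omega,\mu)$, all the terms vanish. Then $\Xi_x$ is graded and $x=\pr_\omega(x)$.
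\end{proof}

For $I\subset\Delta$, let $I^+$ be the union of $I$ and the set of simple roots which vanish on $\mu^\diamond$ and on the coroots of $I$. Suppose $I=I_\mu(\gamma)$. For $\alpha\notin I$,
\begin{equation}\label{eq:pairing}
 \langle\alpha,\nu(\gamma)\rangle=\langle\alpha,\mu^\diamond\rangle+\sum_{\delta\in I}n_\delta\langle\alpha,-\delta^\vee\rangle
\end{equation}
is a sum of non-negative terms. Therefore $I^+=I\cup\{\alpha\in\Delta\mid\langle\alpha,\nu(\gamma)\rangle=0\}$.

Let $\Delta_\mu$ be the set of simple roots of those $F$-simple factors of $H_{\mathrm{ad}}$ in which $\mu$ is non-trivial. On the other factors $\nu(\gamma)$ is dominant and $\le0$, hence zero. So $I\subset\Delta_\mu$ and $\Delta\smallsetminus\Delta_\mu\subset I^+$. If $I^+=\Delta$, then $\Delta\smallsetminus I$ is a $\Gamma$-stable union of components on which $\mu$ vanishes. It follows that $I^+=\Delta$ if and only if $I=\Delta_\mu$. In this case $\gamma$ is called (Hodge--Newton) \emph{indecomposable}.

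\begin{prop}\label{prop:HN}
\begin{enumerate}
 \item For a standard Levi subgroup $L$ over $F$, the map $B_\mu(L)\to B_\mu(H)$ preserves $\nu$. Hence it is an embedding of ordered sets which preserves supports.
 \item Let $I$ be the support of an element of $B_\mu(H)$. Then the standard parabolic with Levi simple roots $I^+$ is defined over $F$. If $L$ is its Levi subgroup, then
 \[
  \{x\in X_H\mid I(x)=I\}=H(F)\cdot X_L^\circ,
 \]
 where $X_L^\circ\subset X_L$ is the locus of points whose class in $B_\mu(L)$ is indecomposable.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{eq:pairing}, the vector $\nu(\gamma)$ of $\gamma\in B_\mu(L)$ is $H$-dominant.

(ii) Let $Q$ be the standard parabolic of type $I^+$ over $\Fb$, and $2\rho_Q$ the sum of the roots in its unipotent radical. Take $x$ with $I(x)=I$, which exists by (A), and let $\gamma$ be its class. The set $I^+$ is $\Gamma$-stable and contains the simple roots vanishing on $\nu(\gamma)$. So the Harder--Narasimhan parabolic in the automorphism group scheme of $\cE_{1,x}$ lies in a unique parabolic subgroup scheme $\mathcal{Q}_x$ of type $I^+$. We have
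\[
 \deg\Lie\mathcal{Q}_x=\langle2\rho_Q,\nu(\gamma)\rangle=\langle2\rho_Q,\mu\rangle.
\]
The restriction of $\mathcal{Q}_x$ to $\Spec B_e$ extends to a parabolic subgroup $\mathcal{Q}$ of $H_{\XFF}$. Over $\BdR^+$ we have $\mathcal{Q}=kQk^{-1}$ with $k\in H(\BdR^+)$. Write $k^{-1}x=u\lambda(\xi)^{-1}$, with $u$ a $\BdR$-point of the unipotent radical of the Borel subgroup. By Lemma \ref{lem:contraction}, $\mu-\lambda$ is a sum of simple coroots. Comparing lattices at $\infty$, we get
\[
 \deg\Lie\mathcal{Q}=\deg\Lie\mathcal{Q}_x-\langle2\rho_Q,\lambda\rangle=\langle2\rho_Q,\mu-\lambda\rangle\ge0.
\]
A subbundle of non-negative degree of a trivial bundle has degree zero and is constant. Hence $\mathcal{Q}$ comes from an $F$-parabolic of type $I^+$. Thus $Q$ is defined over $F$, and after translating $x$ by $H(F)$ we may take $k=1$. Now $\mu-\lambda$ is a sum of coroots of $L$, so $d(x,\omega)=(\omega,\lambda)=(\omega,\mu)$ for any $\omega\in X_*(A)$ with $P(\omega)=Q$. Lemma \ref{lem:extremal} gives $x\in X_L$.

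Finally, the simple roots of $L$ are $I^+$, so the indecomposable elements of $B_\mu(L)$ are those with support $I$. The assertion now follows from (i).
\end{proof}

\section{Reduction to generic points}\label{sec:generic}
In this section we prove (i) $\Rightarrow$ (ii) of Theorem \ref{thm:main}. Cocompactness is used only through the following proposition. Its proof compactifies $J_b(F)$ by rescaled limits of linear maps, a device familiar from Furstenberg's work on projective actions.

\begin{prop}\label{prop:closed}
Let $Y\subset X$ be locally closed, $J_b(F)$-invariant and cocompact. Let $\lambda$ be a cocharacter of $G_{\Fb}$ with class $\le\mu$, and $Z\subset G/P(\lambda)$ an irreducible closed subvariety over $\Fb$. Let $R$ be a perfectoid $\C_p$-algebra, and let $g\in G(\BdR^+(R))$ satisfy $gP(\lambda)\in Z(\BdR^+(R))$. Let $\phi\colon\mathcal{M}(R)\to X$ be the map defined by $g\lambda(\xi)^{-1}$.

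Suppose that $t_0\in\mathcal{M}(R)$ lies in the closure of $\phi^{-1}(Y)$, and that the value at $t_0$ of $gP(\lambda)\bmod\xi$ is a point of $Z$ generic over $\Fb$. Then $\phi(t_0)\in Y$.
\end{prop}

\begin{proof}
Take a finite extension $F'/F$ which splits $G$ and over which $\lambda$, $Z$ and the embedding $J_b\subset G$ are defined. Choose a representation $W$ of $G_{F'}$ and $w_0\in W$ whose line has stabilizer $P(\lambda)$, so that $G/P(\lambda)\subset\mathbb{P}(W)$. Let $W_0\subset W$ be the linear span of $Z$. Then $w=gw_0$ lies in $W_0\otimes_{F'}\BdR^+(R)$.

Give $\Hom_{F'}(W_0,W)$ the norm attached to a lattice. Let $\Pi$ be the closure of the set of maps of norm one of the form $s\cdot j|_{W_0}$, with $s\in F'^\times$ and $j\in J_b(F)$. It is profinite. For $\pi\in\Pi$, the kernel of $\pi$ is a proper $F'$-subspace of $W_0$. By genericity, $\pi w\bmod\xi$ does not vanish at $t_0$. As $\Pi$ is compact, we may pass to a rational neighborhood of $t_0$ and assume that $\pi w\bmod\xi$ vanishes nowhere on $\Pi\times\mathcal{M}(R)$.

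Put $R'=C^0(\Pi,R)$. The ring $\BdR^+(R')$ is a $C^0(\Pi,F')$-algebra, and $\pi w$ is a unimodular vector in $W\otimes\BdR^+(R')$. Let $f$ be a homogeneous form on $W$ vanishing on $G/P(\lambda)$. Let $\mathcal{I}$ be the finite-dimensional space of forms of the same degree on $W_0$ vanishing on $Z$. Then $f\circ\pi\in\mathcal{I}$ for $\pi=s\cdot j|_{W_0}$, hence for every $\pi\in\Pi$. So $f\circ\pi$ is an element of $\mathcal{I}\otimes C^0(\Pi,F')$, and $f(\pi w)=0$.

Therefore $\pi w$ defines a $\BdR^+(R')$-point of $G/P(\lambda)$. It lifts to $G$ locally on $\Spa R'$. Since $P(\lambda)(\BdR^+)$ fixes the point $\lambda(\xi)^{-1}$, the local lifts define a morphism $\Spa R'\to\Gr_{G,\lambda}$. We obtain a continuous map
\[
 \Phi\colon\Pi\times\mathcal{M}(R)\to X\quad\text{with}\quad\Phi(s\cdot j|_{W_0},t)=j\phi(t).
\]

Let $D\subset Y$ be compact with $J_b(F)D=Y$. The projection of $\Phi^{-1}(D)$ to $\mathcal{M}(R)$ is closed and contains $\phi^{-1}(Y)$, so it contains $t_0$. Thus $\Phi(\pi,t_0)\in Y$ for some $\pi$. This point lies in the closure of the orbit $J_b(F)\phi(t_0)$. The orbit is contained in $\overline{Y}$, and $Y$ is open in $\overline{Y}$. Hence the orbit meets $Y$, and $\phi(t_0)\in Y$.
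\end{proof}

Next we construct generic points. The computation of the monodromy group below follows the method of \cite{Ch} and \cite{GLX}.

\begin{prop}\label{prop:generic}
Let $H$ be a connected reductive group over $F$ and let $\gamma\in B_\mu(H)$ be indecomposable. There is a point $y\in\Gr_{H,\mu}(\C_p)$ of class $\gamma$ whose Bia\l ynicki-Birula image in $H/P(\mu)$ is generic over $\Fb$.
\end{prop}

\begin{proof}
Represent $\gamma$ by a decent element $b'$. For every representation $V$ of $H$, the subisocrystals of $(V_{\breve F},b'\sigma)$ are then defined over a fixed finite unramified extension of $F$. The field $\breve F$ has infinite transcendence degree over $F$. So there are a finite extension $K/\breve F$ splitting $H$ and a cocharacter $\mu'$ of $H_K$, conjugate to $\mu^{-1}$, whose filtration is generic over $\Fb$.

Since $[b']\in B(H,\mu^{-1})$, some filtration of type $\mu^{-1}$ is weakly admissible \cite[Proposition 3.1]{RV}. The Hodge degree of each subisocrystal is smallest at a generic filtration, so $(b',\mu')$ is weakly admissible too. By the theorem of Colmez--Fontaine \cite{CF}, the modification of $\cE_{b'}$ at $\mu'(\xi)^{-1}$ has $\nu=0$. Its Kottwitz invariant vanishes, so it is trivial. A trivialization gives a crystalline representation $r\colon\Gal(\overline{K}/K)\to H(F)$ with filtered isocrystal $(b',\mu')$; see \cite[Chapitre 10]{FF}. The inverse modification is a point $y\in\Gr_{H,\mu}(\C_p)$ of class $\gamma$, and
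\begin{equation}\label{eq:galois}
 r(\tau)\tau(y)=y\qquad(\tau\in\Gal(\overline{K}/K)).
\end{equation}

To prove genericity, we may replace $H$ by the product of the $F$-simple factors of $H_{\mathrm{ad}}$ in which $\mu$ is non-trivial. Then $I_\mu(\gamma)=\Delta$. Let $M\subset H$ be the Zariski closure of the image of $r$. By \eqref{eq:galois}, the Zariski closure of the image of $y$ in $(H/P(\mu))_K$ is $M$-stable. It therefore suffices to show $M=H$. We denote Lie algebras by the corresponding gothic letters.

The group $M$ is the stabilizer of a line $V_1$ in a representation of $H$. Let $M'\subset H_{\Fb}$ be the stabilizer of the subisocrystal $\Dc(V_1)$. The comparison isomorphism is an element of $H(\BdR)$ conjugating $M$ to $M'$, and $M'_{\overline{K}}$ is the automorphism group of the de Rham fiber functor on representations of $M$. The Hodge filtration on this functor is split by a cocharacter \cite[IV.2]{Sa}. So, over $\overline{K}$, we may assume that $\mu'$ factors through $M'$.

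Then $\mu'$ is $M'(\overline{K})$-conjugate to a cocharacter defined over $\Fb$. The $M'$-orbit of its filtration is thus defined over $\Fb$ and contains a generic point, so it is open in the flag variety. For the grading of $\mathfrak{h}$ by $\mu'$, this says $\mathfrak{m}'+\mathfrak{h}_{\ge0}=\mathfrak{h}$. As $\mathfrak{m}'$ is graded, we get $\mathfrak{m}'\supset\mathfrak{h}_{<0}$.

Suppose that the identity component of $M$ is not reductive. By \cite{BT}, $M$ lies in a proper $F$-parabolic $Q$. Then $\mathfrak{q}'=\Dc(\mathfrak{q})$ is a parabolic subalgebra of the same type as $\mathfrak{q}$. It contains $\mathfrak{m}'$ and is normalized by $\mu'$ and $\nu_{b'}$. Because $\mathfrak{q}'\supset\mathfrak{h}_{<0}$, the cocharacter $-\mu'$ is dominant for a Borel subalgebra of $\mathfrak{q}'$. Hence the Hodge and Newton degrees satisfy
\[
 t_H(\mathfrak{q}')=-\langle2\rho_Q,\mu\rangle<-\langle2\rho_Q,\nu(\gamma)\rangle\le t_N(\mathfrak{q}'),
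\]
where the strict inequality comes from $I_\mu(\gamma)=\Delta$. This contradicts the weak admissibility of $\Dc(\mathfrak{q})$.

So the identity component of $M'$ is reductive, and the weights of $\mu'$ on $\mathfrak{m}'$ are symmetric about zero. Thus $\mathfrak{m}'$ contains $\mathfrak{h}_{>0}$ as well. The spaces $\mathfrak{h}_{<0}$ and $\mathfrak{h}_{>0}$ generate the sum of the geometric simple factors in which $\mu$ is non-trivial. This sum is an ideal, so it also lies in $\mathfrak{m}_{\Fb}$. Its Galois conjugates span $\mathfrak{h}_{\Fb}$, and therefore $M=H$.
\end{proof}

\begin{lem}\label{lem:unipotent}
For every $C$ there are an extension $C'/C$ and a global section $u$ of $\mathcal{U}_b$ on the curve of $C'$ whose value $u(\infty)\in U_b(C')$ is generic over $C$.
\end{lem}

\begin{proof}
By the exponential map, it suffices to prove this for the vector bundle $\Lie\mathcal{U}_b$. Choose $m\ge1$ such that all its slopes exceed $1/m$. Bundles with positive slopes are globally generated, so $\Lie\mathcal{U}_b$ is a quotient of $\cO(1/m)^{\oplus k}$ for some $k$. We may replace it by this bundle.

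The functor of sections of $\cO(1/m)^{\oplus k}$ is a perfectoid open polydisc over $C$ \cite[Proposition II.2.5]{FS}. Choose in it a closed polydisc $\Spa C\langle T_1^{1/p^\infty},\dots,T_k^{1/p^\infty}\rangle$ containing the zero section, and let $u$ be a geometric point over its Gauss point. Suppose that a polynomial $f$ over $C$ vanishes at $u(\infty)$. The Gauss norm is a norm, so $f(s(\infty))=0$ for every section $s$ in this polydisc. For an arbitrary section $s$ over $C$, the polydisc contains $p^ns$ for large $n$. So $f$ vanishes on the line through $s(\infty)$. The values $s(\infty)$ form an $F$-subspace spanning the fiber over $C$, and such a subspace is Zariski dense. Hence $f=0$.
\end{proof}

\begin{proof}[Proof of \textup{(i)} $\Rightarrow$ \textup{(ii)} in Theorem \ref{thm:main}]
By Lemma \ref{lem:cocompact}, we may apply Proposition \ref{prop:closed} to $Y=X^S$. Let $\lambda\in\Sigma(\mu)$, $\gamma\preceq_\lambda\gamma'$ and $\beta\in E_b(\gamma)\cap S$. Represent $\lambda$ by a dominant cocharacter of $J_b$. By Proposition \ref{prop:HN} for $(J_b,\lambda)$, there is a standard Levi subgroup $L\subset J_b$ such that $\gamma$ and $\gamma'$ come from indecomposable elements $\gamma\le\gamma'$ of $B_\lambda(L)$. Let $Z_L=LP(\lambda)/P(\lambda)\subset G/P(\lambda)$ be the flag variety of $(L,\lambda)$.

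First we prove $\iota(\gamma)\in S$. By Proposition \ref{prop:generic}, there is a point $y=l\lambda(\xi)^{-1}$ of class $\gamma$, with $l\in L(\BdR^+)$, whose image in $Z_L$ is generic over $\Fb$. By Lemma \ref{lem:ext}, over some $C$ there is $v\in U_b(\BdR^+)$ such that $\cE_{b,vy}$ has class $\beta$. Take $C'$ and $u$ as in Lemma \ref{lem:unipotent}, and put $R=C^0(\Nb,C')$. As in Lemma \ref{lem:contraction}, the elements
\[
 g_n=u\,\omega_b(p)^n\,v\,\omega_b(p)^{-n}\,l,\qquad g_\infty=ul
\]
define a point $g\in(U_bL)(\BdR^+(R))$. Let $Z$ be the closure of the image of $U_b\times Z_L\to G/P(\lambda)$. The pair $(u,lP(\lambda))\bmod\xi$ is a point of $U_b\times Z_L$ generic over $\Fb$, so $g_\infty P(\lambda)\bmod\xi$ is generic in $Z$. For finite $n$, the point $\phi(n)=u\,\omega_b(p)^nvy$ has class $\beta\in S$. Proposition \ref{prop:closed} gives $\phi(\infty)=uy\in X^S$. The class of this point is $\iota(\gamma)$.

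Now we prove $\iota(\gamma')\in S$. Let $y'\in\Gr_{L,\lambda}$ be a point of class $\gamma'$ as in Proposition \ref{prop:generic}, and $\mathcal{W}\subset\Gr_{L,\lambda}$ a quasi-compact open subset containing it. Choose a surjection $\Spa(R,R^+)\to\mathcal{W}$ of the form $g\lambda(\xi)^{-1}$ with $g\in L(\BdR^+(R))$. By (B), the point $y'$ lies in the closure of the stratum of $\gamma$ in $\mathcal{W}^B$. The map $\mathcal{M}(R)\to\mathcal{W}^B$ is surjective and closed. So some $t_0$ over $y'$ lies in the closure of the inverse image of this stratum. By the first step, that inverse image is contained in $\phi^{-1}(X^S)$. Proposition \ref{prop:closed} with $Z=Z_L$ gives $y'\in X^S$, that is, $\iota(\gamma')\in S$.
\end{proof}

\section{Existence of Siegel domains}\label{sec:existence}
\subsection{The indecomposable case}
We keep the notation of Section \ref{subsec:HN}. The goal of this subsection is the following.

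\begin{prop}\label{prop:indec}
The indecomposable locus $X_H^\circ$ is cocompact under $H(F)$.
\end{prop}

Let $H'\subset H_{\mathrm{der}}$ be the connected normal subgroup with simple roots $\Delta_\mu$. Let $\omega_1,\dots,\omega_s\in X_*(A)$ be positive multiples of the relative fundamental coweights of $H'$, and put
\[
 a_i=\omega_i(p),\qquad m_i=(\omega_i,\mu),\qquad Z_i=X_{L(\omega_i)}.
\]
Modulo the center, $\mu^\diamond$ is a combination of the simple coroots of $H'$ with all coefficients positive. Hence $m_i>0$. Proposition \ref{prop:HN} gives
\begin{equation}\label{eq:indec}
 X_H^\circ=X_H\smallsetminus\bigcup_{i=1}^sH(F)Z_i.
\end{equation}
Indeed, points of $Z_i$ are decomposable by part (i). Conversely, if $I\ne\Delta_\mu$, then $\Delta\smallsetminus I^+$ is a non-empty subset of $\Delta_\mu$, so the Levi subgroup in part (ii) lies in some $L(\omega_i)$. If $s=0$, then $X_H^\circ=X_H$ is compact. We assume $s\ge1$.

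We first construct a cocycle. Choose $N$ such that every $\Xi_x$ with $x\in X_H$ lies in $\Xi_0=\xi^{-N}(\BdR^+)^n$. The colength $r$ of $\Xi_x$ in $\Xi_0$ is independent of $x$. Consider the diamond which parametrizes a point $x\in\Gr_{H,\le\mu}$ and a chain of lattices
\[
 \Xi_0\supset\Xi_1\supset\dots\supset\Xi_r=\Xi_x
\]
whose successive quotients are line bundles. It is the pullback of a Demazure resolution for $\GL_n$ \cite[Lectures 19, 20]{SW}. It is closed in a finite product of Schubert varieties, hence spatial. Let $\widetilde X$ be its Berkovich space. The group $H(F)$ acts continuously on $\widetilde X$, and $\widetilde X\to X_H$ is an equivariant surjection. We write $\widetilde Z_i$ and $\widetilde X^\circ$ for the inverse images of $Z_i$ and $X_H^\circ$, and pull back $d(\cdot,\omega_i)$ to $\widetilde X$.

The equivariant line bundle $\mathcal{L}=\bigotimes_{k=1}^r\Xi_{k-1}/\Xi_k$ has a natural metric. At a $C$-point, put $\Lambda_0=\xi^{-N}W(\cO_C^\flat)^n$ and $\Lambda_k=\Lambda_{k-1}\cap\Xi_k$. Suppose that $\Lambda_{k-1}$ has a basis $e_1,\dots,e_n$ which is also a $\BdR^+$-basis of $\Xi_{k-1}$. After reordering, the image of $e_1$ generates the image of $\Lambda_{k-1}$ in the line $\Xi_{k-1}/\Xi_k$. After subtracting multiples of $e_1$, the other $e_j$ map to zero. Then $\xi e_1,e_2,\dots,e_n$ is a basis of both $\Lambda_k$ and $\Xi_k$. By induction, each $\Lambda_{k-1}/\Lambda_k$ is a free $\cO_C$-lattice in $\Xi_{k-1}/\Xi_k$. These lattices define a norm $\|\cdot\|$ on $\mathcal{L}$. For $h\in H(F)$ and $x\in\widetilde X$, put
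\[
 c(h,x)=\log_p\frac{\|he\|}{\|e\|},\qquad 0\ne e\in\mathcal{L}_x.
\]

The same choice of bases works over an affinoid perfectoid base after passing to a finite rational cover. So $c(h,\cdot)$ pulls back on such a cover to $\log_p|f|$ for a unit $f$, and is therefore continuous on $\widetilde X$. We have
\[
 c(hh',x)=c(h,h'x)+c(h',x),
\]
and $c(h,\cdot)=0$ for $h\in H(F)\cap\GL_n(\Z_p)$. It follows that $c$ is bounded on $\Omega\times\widetilde X$ for every compact $\Omega\subset H(F)$.

Apply Lemma \ref{lem:contraction} to each lattice of a chain $x\in\widetilde X$. We see that $a_i^kx$ converges, as $k\to\infty$, to the associated graded chain $x_+$, which is fixed by $a_i$. The cocharacter $\omega_i$ has trivial determinant on $V$, so it acts on $\mathcal{L}_{x_+}$ with weight $\sum_jj(N\dim V_j-\deg\gr^j\Xi_x)=-d(x,\omega_i)$. Hence
\begin{equation}\label{eq:slope}
 c(a_i,x_+)=d(x,\omega_i),\qquad\lim_{k\to\infty}\frac{c(a_i^k,x)}{k}=d(x,\omega_i).
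\end{equation}
We need a uniform version of the second formula.

\begin{lem}\label{lem:uniform}
\begin{enumerate}
 \item For $\delta>0$, the function $c(a_i^k,x)-k(m_i+\delta)$ is bounded above for $k\ge0$ and $x\in\widetilde X$.
 \item For compact $D\subset\widetilde X\smallsetminus\widetilde Z_i$, the function $c(a_i^k,x)-k(m_i-\frac12)$ is bounded above for $k\ge0$ and $x\in D$.
\end{enumerate}
\end{lem}

\begin{proof}
We drop the index $i$. Suppose that $D'$ is compact, $aD'\subset D'$, and $d(\cdot,\omega)<m'$ on $D'$. By \eqref{eq:slope} and compactness, there is $k_0$ such that each $x\in D'$ satisfies $c(a^k,x)<km'$ for some $1\le k\le k_0$. Cut an orbit segment into pieces of this kind and a remainder of length less than $k_0$. This shows that $c(a^k,x)-km'$ is bounded above for $k\ge 0$ and $x\in D'$.

By Lemma \ref{lem:extremal}, $d(\cdot,\omega)$ equals $m$ on $\widetilde Z$ and is at most $m-1$ elsewhere. Taking $D'=\widetilde X$ proves (i). For (ii), let $D'$ be the closure of $\bigcup_{k\ge0}a^kD$. It suffices to show that $D'$ does not meet $\widetilde Z$, which we do by a standard argument on repellers.

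The closed set $\Theta=\{x\mid ax=x,\ c(a,x)\le m-1\}$ is disjoint from $\widetilde Z$ by \eqref{eq:slope}. Choose a compact neighborhood $O$ of $\widetilde Z$ disjoint from $D\cup\Theta$. Suppose that $D'$ meets $\widetilde Z$. For every $q\ge1$, the set $\bigcap_{j=0}^qa^{-j}O$ is a neighborhood of $\widetilde Z$, so it contains a point $a^kx$ with $x\in D$. Let $y_q$ be the last of $x,ax,\dots,a^kx$ which lies outside $O$. Then $a^jy_q\in O$ for $1\le j\le q$. A cluster point $y$ of $(y_q)$ lies outside the interior of $O$ and satisfies $a^jy\in O$ for all $j\ge1$. Thus $y\notin\widetilde Z$ and $y_+\in O$. But $y\notin\widetilde Z$ implies $y_+\in\Theta$ by \eqref{eq:slope}, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:indec}]
Put $\ell(h)=\max_{x\in\widetilde X}c(h,x)$, so that $\ell(hh')\le\ell(h)+\ell(h')$. Put $\varepsilon=1/(4\sum_im_i)$ and
\[
 D=\{y\in\widetilde X\mid c(h,y)\le(1-\varepsilon)\ell(h)+1\ \text{ for all }h\in H'(F)\}.
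\]
This set is compact. We prove that $H'(F)D=\widetilde X^\circ$.

Suppose $y\notin\widetilde X^\circ$. By \eqref{eq:indec}, $y\in g\widetilde Z_i$ for some $g\in H(F)$ and some $i$. Put $h_k=ga_i^kg^{-1}\in H'(F)$. Then $c(h_k,y)=km_i+o(k)$ by \eqref{eq:slope}, while $\ell(h_k)\le km_i+o(k)$ by Lemma \ref{lem:uniform} (i). Since $m_i>0$, we get $y\notin D$. Thus $D\subset\widetilde X^\circ$.

Now let $x\in\widetilde X^\circ$. We claim that
\[
 \psi(h)=c(h,x)-(1-\varepsilon)\ell(h)
\]
is bounded above on $H'(F)$. By the Cartan decomposition, there is a compact $\Omega\subset H'(F)$ such that every $h\in H'(F)$ has the form $h=g_1ag_2$, with $g_1,g_2\in\Omega$ and $a=\prod_ia_i^{k_i}$, $k_i\ge0$. Put $m(a)=\sum_ik_im_i$. Below, $O(1)$ denotes a quantity bounded independently of $h$.

The lattice of $\mu(\xi)^{-1}$ is graded by the weights of $A$, so it belongs to a chain $x_0$ of such graded lattices. All the $a_i$ fix $x_0$, and $c(a_i,x_0)=m_i$. Hence
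\[
 \ell(h)=\ell(a)+O(1)\ge m(a)+O(1).
\]
On the other hand, $\Omega x$ is compact and disjoint from every $\widetilde Z_i$. Choose $j$ with $k_j$ maximal, and let the factor $a_j^{k_j}$ of $a$ act first. Apply Lemma \ref{lem:uniform} (ii) to this factor, and Lemma \ref{lem:uniform} (i) with $\delta=1/(4s)$ to the others. We obtain
\[
 c(h,x)=c(a,g_2x)+O(1)\le m(a)-\tfrac14k_j+O(1)\le(1-\varepsilon)m(a)+O(1).
\]
This proves the claim.

Choose $h_0\in H'(F)$ with $\psi(h_0)\ge\sup\psi-1$. For every $h\in H'(F)$,
\begin{align*}
 c(h,h_0x)&=c(hh_0,x)-c(h_0,x)\\
 &\le(1-\varepsilon)\bigl(\ell(hh_0)-\ell(h_0)\bigr)+1\le(1-\varepsilon)\ell(h)+1.
\end{align*}
So $h_0x\in D$. The image of $D$ is a compact subset of $X_H^\circ$ whose translates cover $X_H^\circ$.
\end{proof}

\subsection{The basic case}
\begin{cor}\label{cor:saturated}
Let $S\subset B_\mu(H)$ be a subset such that $\gamma\in S$ and $\gamma\preceq_\mu\gamma'$ imply $\gamma'\in S$. Then $X_H^S$ is cocompact under $H(F)$.
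\end{cor}

\begin{proof}
For each support $I$, the set $X_I=\{x\in X_H\mid I(x)=I\}$ is cocompact, by Proposition \ref{prop:HN} (ii) and Proposition \ref{prop:indec} applied to $L$. Let $S_I$ be the closure in $B(H)$ of the set of elements of $S$ with support $I$. By assumption $X_H^S\cap X_I=X_H^{S_I}\cap X_I$. This set is invariant and closed in $X_I$, hence cocompact. There are only finitely many $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basic}]
For basic $b$ we have $\Gr_{G,\le\mu}=\Gr_{J_b,\le\mu}$ and $E_b(\gamma)=\{\iota(\gamma)\}$. The necessity of the condition is the case $\lambda=\mu$ of the implication proved in Section \ref{sec:generic}. The sufficiency follows from Corollary \ref{cor:saturated} for $H=J_b$ and Lemma \ref{lem:cocompact}.
\end{proof}

\subsection{The general case}
\begin{proof}[Proof of \textup{(ii)} $\Rightarrow$ \textup{(i)} in Theorem \ref{thm:main}]
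The intersection $X'$ of $X$ with $\Gr_{J_b}$ is the union of the finitely many sets $(\Gr_{J_b,\le\lambda})^B$ with $\lambda\in\Sigma(\mu)$. Since $\iota(\gamma)\in E_b(\gamma)$, condition (ii) allows us to apply Corollary \ref{cor:saturated} to each $\iota^{-1}(S)\cap B_\lambda(J_b)$. Hence $X^S\cap X'=J_b(F)D_0$ for a compact set $D_0$. The space $X^S$ is locally compact, so $D_0$ has a compact neighborhood $D$ in $X^S$.

Let $x\in X^S$, and let $\gamma\in B(J_b)$ be the class of $\pr(x)\in X'$. By Lemma \ref{lem:ext} (i), $E_b(\gamma)$ meets $S$. Condition (ii) with $\gamma'=\gamma$ gives $\pr(x)\in X^S$. Choose $j\in J_b(F)$ with $j\pr(x)\in D_0$. The points $j\omega_b(p)^nx$ lie in $X^S$ and converge to $j\pr(x)$ by Lemma \ref{lem:contraction}. So they lie in $D$ for large $n$. Thus $X^S=J_b(F)D$, and we conclude by Lemma \ref{lem:cocompact}.
\end{proof}

\section{Computation and examples}\label{sec:examples}
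We first explain how to compute $E_b(\gamma)$. The elements of this set have the same Kottwitz invariant, so it can be computed in the adjoint group. An adjoint group is the twist of its quasi-split form by a basic element. We may therefore assume that $G$ is quasi-split.

For a standard Levi subgroup $M$ with standard parabolic $P_M$, and for $\gamma\in B(M)$, let $E(M,\gamma)$ be the set of classes of $G$-bundles which have a $P_M$-reduction with Levi quotient $\gamma$. We can choose $b$ basic in a standard Levi subgroup $M$ with $P(\omega_b)=P_M$. Then $B(J_b)=B(M)$ by twisting, and $E_b(\gamma)=E(M,\gamma)$. For $\GL_n$, inductive descriptions of these sets appear in \cite{CT} and \cite{Ho}.

\begin{prop}\label{prop:recursion}
The following rules compute $E(M,\gamma)$ in finitely many steps.
\begin{enumerate}
 \item If $\gamma$ is not basic, let $\gamma_1\in B(M_1)$ be the Levi quotient of its Harder--Narasimhan reduction. Then $E(M,\gamma)=E(M_1,\gamma_1)$.
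 \item If $\gamma$ is basic and $\nu(\gamma)$ is $G$-dominant, then $E(M,\gamma)$ consists of the image of $\gamma$ in $B(G)$.
 \item Let $\gamma$ be basic with $\langle\alpha,\nu(\gamma)\rangle<0$ for a simple root $\alpha$. Let $M'$ be obtained from $M$ by adjoining the $\Gamma$-orbit of $\alpha$, and let $\gamma_{M'}$ be the image of $\gamma$ in $B(M')$. Then $E(M,\gamma)=\bigcup_{\gamma'\le\gamma_{M'}}E(M',\gamma')$.
\end{enumerate}
\end{prop}

\begin{proof}
For $M\subset M'$, a $P_M$-bundle is a $P_{M'}$-bundle with a reduction of its Levi quotient to $P_M\cap M'$. Rules (i) and (ii) now follow from the vanishing of $H^1$ for bundles with non-negative slopes. In (iii), $P_M\cap M'$ is opposite to the Harder--Narasimhan parabolic of $\gamma_{M'}$. The $M'$-bundles having a reduction to it with quotient $\gamma$ are exactly those $\le\gamma_{M'}$; see \cite[Theorem V.3.7]{FS} and \cite[Theorems 1.1, 1.2]{Vi}.

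Rule (i) preserves $\nu(\gamma)$ and produces a basic class. In rule (iii), either the image of the class in $B(G)$ decreases strictly, or $\nu(\gamma)$ is replaced by its $M'$-dominant conjugate, which is negative on fewer positive roots. So the recursion terminates.
\end{proof}

\begin{rem}
Let $\mu$ be minuscule and $[b]\in B(G,\mu)$ basic. The trivial $G$-bundle corresponds to the least element of $B_\mu(J_b)$, which is indecomposable. By Theorem \ref{thm:basic}, $\mathcal{F}(G,b,\mu)^a$ has a Siegel domain if and only if there is no other indecomposable element. The weakly admissible locus meets exactly the indecomposable strata \cite[Theorem 1.3]{Vi}. So we recover the main theorem of \cite{Mi}.
\end{rem}

\begin{exa}\label{exa:GL}
Let $G=\GL_{c+d}$, $b=1$ and $\mu=(1^d,0^c)$ with $c,d\ge1$. The strata correspond to the bundles $\cO(1)^{\oplus i}\oplus\mathcal{V}\oplus\cO^{\oplus j}$ of rank $c+d$ and degree $d$, where $\mathcal{V}$ has slopes in the open interval $(0,1)$. Two of them have the same support exactly when they have the same $(i,j)$.

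Put $d'=d-i$ and $c'=c-j$. Either $c'=d'=0$, or both are positive. If one of them is at most $1$, there is only one choice of $\mathcal{V}$. Otherwise, each interior vertex $(x,y)$ of the polygon of $\mathcal{V}$ satisfies $y\le x-1$ and $y\le d'-1$. So the largest polygon is the one through $(d',d'-1)$. Hence a stratum has a Siegel domain if and only if $\mathcal{V}$ is one of
\[
 0,\qquad\cO(\tfrac1h),\qquad\cO(1-\tfrac1h),\qquad\cO(1-\tfrac1h)\oplus\cO(\tfrac1{h'})\qquad(h,h'\ge2).
\]
There are $cd+1$ such strata. In the same way, exactly $g+1$ strata of the Lagrangian Grassmannian have a Siegel domain under $\operatorname{GSp}_{2g}(\Q_p)$, one for each $p$-rank.
\end{exa}

Theorem \ref{thm:known} might suggest that a Newton stratum has a Siegel domain only if it meets each Harder--Narasimhan stratum for filtered isocrystals in a closed subset. The last example shows that this fails for non-basic $b$.

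\begin{exa}
Let $G=\GL_9$, $\cE_b=\cO(\frac14)\oplus\cO(-\frac15)$ and $\mu=(1^5,0^4)$. Points $x$ are $5$-dimensional subspaces of the fiber $V_1\oplus V_2$ of $\cE_b$ at $\infty$. The point $x_0=V_2$ has class $\beta=\cO(\frac14)\oplus\cO(\frac45)$. If $x$ has class $\beta$, the composite
\[
 \cO(\tfrac45)\subset\cE_{b,x}\subset\cO(\tfrac54)\oplus\cO(\tfrac45)\to\cO(\tfrac45)
\]
is non-zero for reasons of rank, hence an isomorphism. So $x$ surjects onto $V_2$, and $\pr(x)=x_0$. By Lemma \ref{lem:contraction}, the translates of a compact neighborhood of $x_0$ cover the stratum of $\beta$. This stratum therefore has a Siegel domain.

Let $s$ be the composite of non-zero maps $\cO(-\frac15)\to\cO\to\cO(\frac14)$. It has rank one at $\infty$. The point $x=(1+s)x_0$ has class $\beta$ and meets $V_2$ in dimension $4$. Its filtered isocrystal has Harder--Narasimhan filtration $V_2\subset V_1\oplus V_2$, with slopes $\frac35$ and $\frac12$. The points $\omega_b(p)^{-n}x$ converge to the associated graded point $x_1$, which has the same slopes. But $\pr(x_1)=x_1\ne x_0$, so $x_1$ does not have class $\beta$.
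\end{exa}

\end{document}
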